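\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Id}{Id}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\source}{\mathsf{s}}
\newcommand{\range}{\mathsf{r}}
\newcommand{\llarc}[2]{\xrightarrow{#1,#2}}

\title{Recognizing and Inverting Permutative Automorphisms\\ of Graph Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Avery, Johansen, and Szyma\'nski states that a permutative endomorphism of a graph $C^\ast$-algebra is an automorphism precisely when its permutation graph is synchronizing in both labels, or equivalently, when its textile system is two-sided 1--1, and that the inverse is then permutative. This paper gives a short, self-contained proof of the whole theorem. Both synchronization conditions are read off from a single inequality, and conversely, they yield a closed formula for the permutation that induces the inverse. Only the defining relations of the algebra and one average over the gauge action are used.
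\end{abstract}

\section{Introduction}

The aim of this paper is to give a short and elementary proof of the automorphism criterion for permutative endomorphisms of graph $C^\ast$-algebras in \cite[Thm.~3.13]{AJS}. The criterion decides invertibility from a finite labeled graph, and it ties the question to Nasu's textile systems \cite{Nasu}.

In \cite{Cuntz}, Cuntz attached an endomorphism $\lambda_u$ of $\OO_n$ to each unitary $u$ and observed that it is invertible exactly when $u^\ast$ lies in its image. For permutation unitaries, Conti and Szyma\'nski \cite{CS}, building on \cite{Sz}, made this condition combinatorial in three steps. First, the structure of the normalizer of the diagonal subalgebra shows that an inverse must be permutative. Next, the existence of such an inverse is shown to be equivalent to the nilpotency of a ring of linear maps. Finally, nilpotency is translated into two conditions on pairs of words. Conti, Hong, and Szyma\'nski extended the criterion to graph algebras in \cite[Secs.~5--6]{CHS}. In \cite{AJS}, the two conditions were identified as synchronization properties of the permutation graph. Their sufficiency was proved anew by constructing preimages, first of the diagonal projections and then, with their help, of the elements $S_\mu S_\nu^\ast$. Necessity was quoted from \cite{CHS}, and injectivity came from the gauge invariant uniqueness theorem.

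There are several related results. The permutative automorphisms of $\OO_n$ were characterized by their action on the diagonal in \cite{Weyl}. A synchronization criterion for polynomial endomorphisms to be invertible on the diagonal was found in \cite{JSS}, and similar conditions on transducers describe automorphisms of the full shift in \cite{BCO}.

The proof given here rests on two observations. For necessity, nothing needs to be known about the inverse: it is enough to approximate one matrix with distinct positive integer entries to within $1/2$ by an element of the image. For sufficiency, the inverse can be written down directly, with each synchronization condition used once. As a result, the diagonal subalgebra, its normalizer, the nilpotent rings, and the uniqueness theorems all drop out of the argument. The three preparatory lemmas are known in substance, and they are proved here in full. Lemmas \ref{lem_paths} and \ref{lem_image} are forms of \cite[Lem.~3.2, Prop.~3.8]{AJS}, and Lemma \ref{lem_synch} is standard in symbolic dynamics. The idea of compressing an element of the image to a scalar, as in Equation \eqref{eq_compress}, comes from \cite[Sec.~6]{CP} and \cite[Thm.~3.2]{CS}.

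In Section \ref{sec_background}, notation is fixed. In Section \ref{sec_pg}, permutation graphs are recalled and the criterion is proved as Theorem \ref{thm_automorphism}. It is also explained there why the proof applies to Leavitt path algebras, as anticipated in \cite{AJS}. In Section \ref{sec_On}, the formula for the inverse is applied to the Cuntz algebras.

\section{Background and notation}\label{sec_background}

\subsection{Graph algebras and permutative endomorphisms.}

Throughout, $E=(E^0,E^1,\range,\source)$ is a finite directed graph in which every vertex emits and receives an edge. The further assumption of \cite{AJS} that every cycle has an exit will not be needed. The set of paths $\mu=\mu_1\cdots\mu_n$, where $\range(\mu_i)=\source(\mu_{i+1})$, is denoted $E^n$, and $E^n_{\ast\to v}$ consists of those with range $v$. Vertices are paths of length $0$.

The algebra $C^\ast(E)$ is universal for mutually orthogonal projections $P_v$, $v\in E^0$, and partial isometries $S_e$, $e\in E^1$, with $S_e^\ast S_e=P_{\range(e)}$ and $P_v=\sum_{\source(e)=v}S_eS_e^\ast$. Put $S_\mu=S_{\mu_1}\cdots S_{\mu_n}$ and $S_v=P_v$. The representation on infinite paths shows that every $P_v$ is non-zero. The relations imply that the elements $S_\mu S_\nu^\ast$ span a dense subalgebra, that $S_\mu=P_{\source(\mu)}S_\mu P_{\range(\mu)}$, and that
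\[
S_\mu^\ast S_\mu=P_{\range(\mu)},\qquad
S_\mu^\ast S_\nu=0\ \text{ for distinct }\mu,\nu\in E^n,\qquad
\sum_{\mu\in E^n}S_\mu S_\mu^\ast=1 .
\]
Let $\FF^n$ be the algebra of all $x=\sum_{\mu,\nu\in E^n}x_{\mu,\nu}S_\mu S_\nu^\ast$, where the scalar $x_{\mu,\nu}$ is $0$ unless $\range(\mu)=\range(\nu)$. The coefficients are recovered by
\begin{equation}\label{eq_entries}
S_\mu^\ast xS_\nu=x_{\mu,\nu}P_{\range(\mu)} .
\end{equation}
The algebras $\FF^n$ increase with $n$, and $\FF$ will denote their union, without closure. For $|t|=1$, the \emph{gauge automorphism} $g_t$ fixes each $P_v$ and sends $S_e$ to $tS_e$. The average $z\mapsto\int g_t(z)\,dt$ over the circle fixes $S_\mu S_\nu^\ast$ if $\mu$ and $\nu$ have equal length, and annihilates it otherwise.

Let $k\geq1$, and let $\tau$ be a permutation of $E^k$ that is \emph{endpoint-fixing}, i.e.\ preserves the source and the range of each path. Then $U_\tau=\sum_{\mu\in E^k}S_{\tau(\mu)}S_\mu^\ast$ is a unitary in $\FF^k$ commuting with each $P_v$. The \emph{permutative endomorphism} $\lambda_\tau$ at \emph{level} $k$ is given by
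\[
\lambda_\tau(P_v)=P_v,\qquad \lambda_\tau(S_e)=U_\tau S_e .
\]
It commutes with the gauge automorphisms, since these fix $U_\tau$.

\subsection{Labelings and edge shifts.}

Let $G$ be a finite graph with labeled edges. The label of a path is the word formed by the labels of its edges. The labeling is \emph{left-synchronizing with delay} $l\geq1$ if paths of length $l$ with equal labels have equal sources. It is \emph{right-synchronizing with delay} $m\geq 1$ if paths of length $m$ with equal labels have equal ranges. In either case, the same then holds for all longer paths. The \emph{edge shift} $\X_G$ is the space of bi-infinite paths in $G$.

\section{Permutation graphs}\label{sec_pg}

\subsection{Definition and basic properties.}

Fix an endpoint-fixing permutation $\tau$ of $E^k$.

\begin{definition}[{\cite[Def.~3.1]{AJS}}]
The \emph{permutation graph} $(E_\tau,\LL_\tau)$ has vertex set $E^{k-1}$. It has one edge $\beta\llarc{e}{f}\alpha$, with \emph{first label} $e$ and \emph{second label} $f$, for each relation
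\[
\tau(e\alpha)=\beta f,\qquad e,f\in E^1,\quad \alpha,\beta\in E^{k-1}.
\]
It is \emph{synchronizing in the first label} if the first labeling is left-synchronizing, and \emph{synchronizing in the second label} if the second labeling is right-synchronizing.
\end{definition}

A path $A$ in $E_\tau$ from $\beta$ to $\alpha$ with first label $\gamma$ and second label $\delta$ is written $A\colon\beta\llarc{\gamma}{\delta}\alpha$.

\begin{lem}\label{lem_paths}
Let $n\geq1$. For each $A\colon\beta\llarc{\gamma}{\delta}\alpha$ in $E_\tau^n$, the words $\gamma\alpha$ and $\beta\delta$ are paths in $E$ with the same source and the same range. Both $A\mapsto\gamma\alpha$ and $A\mapsto\beta\delta$ are bijections from $E_\tau^n$ to $E^{n+k-1}$.
\end{lem}

\begin{proof}
Since $\tau$ is endpoint-fixing, the first label of an edge $\beta\llarc{e}{f}\alpha$ runs from $\source(\beta)$ to $\source(\alpha)$, and the second runs from $\range(\beta)$ to $\range(\alpha)$. Concatenation gives the first statement. Each path $e\alpha\in E^k$ comes from exactly one edge of $E_\tau$, and so does each path $\beta f\in E^k$. Hence, given $\gamma\alpha$, there is exactly one way to trace $A$ backwards from $\alpha$, and given $\beta\delta$, there is exactly one way to trace $A$ forwards from $\beta$.
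\end{proof}

\noindent As every path in $E$ can be prolonged in both directions, each element of $E^n$ occurs both as a first label and as a second label.

\subsection{Images of paths.}

\begin{lem}\label{lem_image}
Let $\beta\llarc{\gamma}{\delta}\alpha$ and $\beta'\llarc{\gamma'}{\delta'}\alpha'$ be paths in $E_\tau^n$, and let $x\in\FF^n$. Then
\begin{align}
\lambda_\tau(S_\gamma)S_\alpha&=S_{\beta\delta},\label{eq_move}\\
S_{\beta\delta}^\ast\,\lambda_\tau(x)\,S_{\beta'\delta'}&=x_{\gamma,\gamma'}S_\alpha^\ast S_{\alpha'}.\label{eq_compress}
\end{align}
\end{lem}

\begin{proof}
For a single edge, $\lambda_\tau(S_e)S_\alpha=U_\tau S_{e\alpha}=S_\beta S_f$. Applying this to the edges of a path, from the last to the first, gives \eqref{eq_move}. The left hand side of \eqref{eq_compress} is therefore $S_\alpha^\ast\lambda_\tau(S_\gamma^\ast xS_{\gamma'})S_{\alpha'}$, and \eqref{eq_entries} applies.
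\end{proof}

\noindent Multiplying \eqref{eq_move} on the right by $S_\alpha^\ast$ and summing over all $\alpha$ with $\source(\alpha)=\range(\gamma)$ yields
\begin{equation}\label{eq_sum}
\lambda_\tau(S_\gamma)=\sum S_\beta S_\delta S_\alpha^\ast ,
\end{equation}
where the sum is over the paths $\beta\llarc{\gamma}{\delta}\alpha$ with first label $\gamma$. In particular, $\lambda_\tau(\FF)\subseteq\FF$. Note also that $\lambda_\tau$ is injective on $\FF$: if $\lambda_\tau(x)=0$, then applying $\lambda_\tau$ to \eqref{eq_entries} shows that every $x_{\mu,\nu}$ is $0$.

\subsection{The associated textile system.}

The two labelings define graph homomorphisms $p,q\colon E_\tau\to E$, given on vertices by $p(\beta)=\source(\beta)$ and $q(\beta)=\range(\beta)$. The quadruple $T_\tau=(E_\tau,E,p,q)$ is the \emph{textile system} of $\tau$. Let $\phi_1,\phi_2\colon\X_{E_\tau}\to\X_E$ send a bi-infinite path to its first and second label, respectively. Every finite path occurs as a label of either kind, so both maps are onto by compactness, i.e.\ $T_\tau$ is \emph{non-degenerate}. It is called \emph{two-sided 1--1} if both maps are injective.

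\begin{lem}\label{lem_synch}
The map $\phi_1$ is injective if and only if $(E_\tau,\LL_\tau)$ is synchronizing in the first label. The same holds for $\phi_2$ and the second label.
\end{lem}

\begin{proof}
An edge of $E_\tau$ is determined by its range and its first label. Under synchronization, the first label of a bi-infinite path determines all of its vertices, and hence all of its edges. If synchronization fails, there are two paths of length $N=|E^{k-1}|^2$ with equal first labels and different sources. They are at different vertices at each of the times $0,\ldots,N$, since tracing backwards from a common vertex would lead to a common source. Some ordered pair of vertices occurs at two of these times. The segments in between are distinct cycles with equal first labels, and repeating them periodically shows that $\phi_1$ is not injective. For $\phi_2$, interchange sources and ranges.
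\end{proof}

\subsection{Automorphism criteria.}

\begin{thm}[{\cite[Thm.~3.13]{AJS}}]\label{thm_automorphism}
For an endpoint-fixing permutation $\tau$ of $E^k$, these conditions are equivalent:
\begin{enumerate}
\item The permutation graph $(E_\tau,\LL_\tau)$ is synchronizing in both labels.
\item The textile system $T_\tau$ is two-sided 1--1.
\item The endomorphism $\lambda_\tau$ of $C^\ast(E)$ is an automorphism.
\end{enumerate}
When they hold, with delay $l$ in the first label and $m$ in the second, the inverse of $\lambda_\tau$ is permutative at level $l+m+1$.
\end{thm}

\begin{proof}
$(1)\Longleftrightarrow(2)$: This is Lemma \ref{lem_synch}.

\medskip
$(3)\implies(1)$: Choose $y\in\FF^{k-1}$ whose coefficients $y_{\beta,\beta'}$, for $\range(\beta)=\range(\beta')$, are distinct positive integers. Since $\lambda_\tau$ is onto, some finite linear combination $x$ of elements $S_\mu S_\nu^\ast$ satisfies $\|y-\lambda_\tau(x)\|<1/2$. The gauge automorphisms fix $y$ and commute with $\lambda_\tau$, so $x$ may be replaced by its average. Thus, it can be assumed that $x\in\FF^n$ for some $n\geq1$.

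Let $\beta\llarc{\gamma}{\delta}\alpha$ and $\beta'\llarc{\gamma'}{\delta}\alpha'$ be paths of length $n$ with the same second label. Multiply $y-\lambda_\tau(x)$ by $S_{\beta\delta}^\ast$ on the left and by $S_{\beta'\delta}$ on the right. By \eqref{eq_entries} and \eqref{eq_compress},
\begin{equation}\label{eq_test}
\bigl\|\,y_{\beta,\beta'}P_{\range(\delta)}-x_{\gamma,\gamma'}S_\alpha^\ast S_{\alpha'}\bigr\|<\tfrac12 .
\end{equation}
Here $y_{\beta,\beta'}\geq1$, because $\range(\beta)=\source(\delta)=\range(\beta')$. Hence $S_\alpha^\ast S_{\alpha'}\neq0$, so $\alpha=\alpha'$. This is synchronization in the second label. When the two paths are taken to be equal, \eqref{eq_test} reads $|y_{\beta,\beta}-x_{\gamma,\gamma}|<1/2$. Hence $\gamma$ determines the integer $y_{\beta,\beta}$, and with it the source $\beta$. This is synchronization in the first label.

\medskip
$(1)\implies(3)$: The aim is to find a permutation $\pi$ with $\lambda_\tau(U_\pi)=U_\tau^\ast$. Consider two endpoint-fixing permutations $\theta$ and $\rho$ of $E^{k+m}$. The first is provided by Lemma \ref{lem_paths}: $\theta(\gamma\alpha)=\beta\delta$ for each path $\beta\llarc{\gamma}{\delta}\alpha$ of length $m+1$. The second applies $\tau^{-1}$ to the first $k$ edges, so that $U_\tau^\ast S_\mu=S_{\rho(\mu)}$.

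By synchronization in the second label, $\alpha$ is determined by the last $m$ edges of $\theta(\gamma\alpha)$, and $\rho$ leaves these edges unchanged. Therefore,
\[
\theta^{-1}\rho\,\theta(\gamma\alpha)=\pi_\alpha(\gamma)\,\alpha
\]
for an endpoint-fixing permutation $\pi_\alpha$ of $E^{m+1}_{\ast\to\source(\alpha)}$. Two applications of \eqref{eq_move} give
\begin{equation}\label{eq_local}
U_\tau^\ast\lambda_\tau(S_\gamma)S_\alpha=S_{\rho\theta(\gamma\alpha)}=\lambda_\tau(S_{\pi_\alpha(\gamma)})S_\alpha .
\end{equation}

By synchronization in the first label, the paths with first label $\eta\in E^l$ have a common source $b(\eta)\in E^{k-1}$, and $\source(b(\eta))=\source(\eta)$. Define
\begin{equation}\label{eq_inverse}
\pi(\gamma\eta)=\pi_{b(\eta)}(\gamma)\,\eta,\qquad \eta\in E^l,\quad\gamma\in E^{m+1}_{\ast\to\source(\eta)} .
\end{equation}
This permutes the paths ending in each given $\eta$, so it is an endpoint-fixing permutation of $E^{l+m+1}$. By \eqref{eq_sum}, $\lambda_\tau(S_\eta)=S_{b(\eta)}z$ for some $z\in C^\ast(E)$. Taking $\alpha=b(\eta)$ in \eqref{eq_local} and multiplying on the right by $z$ shows that $U_\tau^\ast\lambda_\tau(S_{\gamma\eta})=\lambda_\tau(S_{\pi(\gamma\eta)})$. Consequently,
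\[
\lambda_\tau(U_\pi)=\sum_{\mu\in E^{l+m+1}}\lambda_\tau(S_{\pi(\mu)})\lambda_\tau(S_\mu^\ast)
=U_\tau^\ast\sum_{\mu\in E^{l+m+1}}\lambda_\tau(S_\mu S_\mu^\ast)=U_\tau^\ast .
\]

It follows that $\lambda_\tau\lambda_\pi(S_e)=U_\tau^\ast U_\tau S_e=S_e$, so $\lambda_\tau\lambda_\pi=\Id$. In the other order, $\lambda_\pi\lambda_\tau(S_e)=wS_e$ with $w=\lambda_\pi(U_\tau)U_\pi\in\FF$. Since $\lambda_\tau(w)=U_\tau U_\tau^\ast=1$ and $\lambda_\tau$ is injective on $\FF$, $w=1$. Thus $\lambda_\pi$ is the inverse of $\lambda_\tau$.
\end{proof}

\begin{remark}
The theorem also holds for the Leavitt path algebra of $E$ over any non-zero commutative unital ring $R$. The action on the free $R$-module on infinite paths shows that $cP_v\neq0$ for $c\neq0$, and the proof of $(1)\implies(3)$ is then unchanged. For the converse, let $y$ run through the finitely many matrix units $S_\mu S_\nu^\ast$ of $\FF^{k-1}$. The degree zero part of a preimage of $y$ is again a preimage $x$, and all these $x$ lie in one $\FF^n$. Inequality \eqref{eq_test} becomes the equality $y_{\beta,\beta'}P_{\range(\delta)}=x_{\gamma,\gamma'}S_\alpha^\ast S_{\alpha'}$. The choice $y=S_\beta S_{\beta'}^\ast$ gives $\alpha=\alpha'$. The choice $y=S_\mu S_\mu^\ast$ shows that $\beta=\mu$ if and only if $x_{\gamma,\gamma}=1$, so $\gamma$ determines $\beta$.
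\end{remark}

\section{Example: Inverses in $\OO_n$}\label{sec_On}

Let $E$ have one vertex and edges $1,2,3$, so that $C^\ast(E)=\OO_3$. Define a permutation of $E^2$ by $\tau(e\alpha)=\sigma_\alpha(e)\,\alpha$, where $\sigma_1=\sigma_2$ interchanges $2$ and $3$, and $\sigma_3$ is the cycle $1\mapsto2\mapsto3\mapsto1$. The second label of an edge of $E_\tau$ equals its range, so $m=1$. Since $\sigma_\alpha(e)=3$ precisely when $e=2$, the permutation $\kappa_e=\sigma_{\sigma_\alpha(e)}$ does not depend on $\alpha$. Explicitly, $\kappa_1=\kappa_3=\sigma_1$ and $\kappa_2=\sigma_3$. Now
\[
\theta(\gamma_1\gamma_2\alpha)=\kappa_{\gamma_2}(\gamma_1)\,\sigma_\alpha(\gamma_2)\,\alpha
\qquad\text{and}\qquad
\rho\,\theta(\gamma_1\gamma_2\alpha)=\gamma_1\,\sigma_\alpha(\gamma_2)\,\alpha .
\]
The first formula shows synchronization in the first label with $l=2$, and the two together give $\pi_\alpha(\gamma_1\gamma_2)=\kappa_{\gamma_2}^{-1}(\gamma_1)\,\gamma_2$. In this case, $\pi_\alpha$ is independent of $\alpha$. By \eqref{eq_inverse}, the inverse of $\lambda_\tau$ is therefore induced by this permutation of $E^2$, which differs from $\tau^{-1}$.

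For a general permutative automorphism of $\OO_n$ at level $k\geq2$, the construction also bounds the level of the inverse. Each labeling makes $E_\tau$ a complete deterministic automaton with $N=n^{k-1}$ states, the edges being reversed for the first label. By a theorem of Perles, Rabin, and Shamir \cite{PRS}, if each sufficiently long word sends all states of such an automaton to a single state, then so does each word of length $N-1$. Hence one may take $l=m=N-1$, and the inverse occurs at level $2n^{k-1}-1$. This may be compared with the level $n^{2(k-1)}$ obtained in \cite[Cor.~3.3]{CS}.

\end{document}
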